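\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Rno}{\mathcal R_{\mathrm{no}}}
\newcommand{\Rpub}{\mathcal R_{\mathrm{pub}}}
\newcommand{\Rhid}{\mathcal R_{\mathrm{hid}}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbf Z}

\begin{document}
\title{Multiple Access Channel Simulation with Limited Shared Randomness: The Rate Region and the Limits of Single-Letterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two encoders observe i.i.d.\ sources and send messages over noiseless links to a decoder with side information, which must imitate the output of a given multiple-access channel. Each pair of nodes shares randomness. For sources that are conditionally independent given the side information, Kurri, Ramachandran, Pillai and Prabhakaran (2022) found the rate region under two restrictions: one encoder shares unlimited randomness with the decoder, and the encoders share none with each other. We remove the first restriction and prove that the second cannot be removed. We determine the entire region, with cardinality bounds, for any number of encoders and also in the presence of rate-limited randomness common to all nodes. When the encoders share randomness that the decoder does not see, we show that the region has no single-letter or finite-letter characterization with cardinality bounds, even for independent sources. The proof exhibits targets $q_\theta$ on fixed alphabets for which an explicit rate tuple lies in the region if and only if $1/\theta$ is an integer. Finally, when all three pairwise resources are unlimited, we show that the conditionally independent case is at least as hard as the K\"orner--Marton problem for arbitrary binary sources of full support.
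\end{abstract}

\section{Introduction}

When is there a formula for the cost of simulating a channel? For one encoder and one decoder, there always is. Bennett et al.~\cite{BSST} showed that the cost is the mutual information if shared randomness is free. Cuff~\cite{Cuff} and Bennett et al.~\cite{BDHSW} found the whole trade-off between communication and shared randomness, and Yassaee et al.~\cite{YGA} allowed side information at the decoder.

Less is known for two encoders. Haddadpour et al.~\cite{HYAG} gave an inner bound. Atif et al.~\cite{APP} gave an inner bound with three-way common randomness, and inner and outer bounds with pairwise shared randomness.

The work closest to this paper is that of Kurri, Ramachandran, Pillai and Prabhakaran~\cite{KRPP}. They showed that randomness shared only by the encoders can lower the communication rates. In the absence of such randomness, and for sources conditionally independent given the side information, they determined the rate region when one of the two remaining randomness rates is unlimited~\cite[Theorem~3]{KRPP}. The region with both rates finite had been announced in~\cite{KRPPisit}, but the continuity claim behind it was withdrawn in~\cite{KRPP} for lack of cardinality bounds. Later work keeps the restriction. The tight result of Ramachandran et al.~\cite{ROS} under secrecy constraints needs one unlimited rate, and the one-shot and universal results of Nema et al.~\cite{NSB} need two.

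Our results also bear on whether single-letter characterizations must exist at all, a question discussed by K\"orner~\cite{Korner} and, for i.i.d.\ sources, recently by Watanabe~\cite{Watanabe}. Agarwal~\cite{Agarwal} ruled out a class of finite-letter formulas for channels with memory. If auxiliary alphabets may be unbounded, formulas exist in great generality; see Li~\cite{Li} and Salek and Smith~\cite{SS}. We know of no earlier fixed memoryless network for which all formulas with cardinality bounds have been ruled out.

\noindent\textbf{Main Contributions.} Let the sources be conditionally independent given the side information.
\begin{itemize}
\item Without encoder shared randomness, we determine the rate region with all rates finite (Theorem~\ref{thm:two}). The result extends to any number of encoders, and to encoder shared randomness that the decoder also sees (Theorem~\ref{thm:pub}).
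\item If the decoder does not see the encoder shared randomness, achievability can depend on whether a parameter of the target is an integer (Theorem~\ref{thm:int}). Consequently the general rate region of~\cite{KRPP} has no finite-letter characterization (Corollary~\ref{cor:no}).
\item If all pairwise randomness is unlimited, the communication rate regions approximate the K\"orner--Marton region of any binary source of full support to arbitrary accuracy (Theorem~\ref{thm:km}).
\end{itemize}

Section~\ref{sec:model} gives the model. Sections~\ref{sec:pos} and~\ref{sec:neg} state the positive and negative results. The proofs are in Section~\ref{sec:proofs} and the appendices.

\section{System Model}\label{sec:model}

Alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $\|\cdot\|$ is total variation distance. We write $[K]=\{1,\dots,K\}$ and $U_\cA=(U_j)_{j\in\cA}$. There are $K$ encoders, and $K=2$ except in Theorem~\ref{thm:pub} and the lemmas used for it.

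Let $X=(X_1,\dots,X_K)$ and fix a target p.m.f.\ $q_{XZY}$. Put $d=|\mathcal X||\mathcal Y||\mathcal Z|$. The pair $(X^n,Z^n)$ is i.i.d.\ according to $q_{XZ}$. For $0\le j\le K$, the variable $S_j$ is uniform on a set of size at most $2^{nR_{0j}}$. The variables $S_0,\dots,S_K$ and $(X^n,Z^n)$ are mutually independent.

\begin{defn}
A code consists of randomized encoders $p(m_j|x_j^n,s_0,s_j)$, $j\in[K]$, with at most $2^{nR_j}$ messages each, and a randomized decoder $p(y^n|m_{[K]},s_{[K]},z^n)$. A rate tuple is achievable if some sequence of codes satisfies
\[
\epsilon_n:=\|p_{X^nZ^nY^n}-q_{XZY}^{\otimes n}\|\to0 .
\]
The closure of the set of achievable tuples is $\Rhid(q)$. The region $\Rpub(q)$ is defined in the same way with $S_0$ also given to the decoder, and $\Rno(q)$ is defined with $S_0$ absent.
\end{defn}

For $K=2$ we order the rates as $(R_1,R_2,R_{00},R_{01},R_{02})$. The regions $\Rhid$ and $\Rno$ are called $\mathcal R_{\textup{MAC-coord}}$ and $\mathcal R^{\textup{NO-}S_0}_{\textup{MAC-coord}}$ in~\cite{KRPP}.

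In converse proofs we put $W_j=(M_j,S_j)$. For a tuple in one of these regions, a diagonal argument gives codes with $\epsilon_n\to0$ whose rates exceed the tuple by $o(1)$. By continuity of entropy, joint entropies of components of $(X^n,Z^n,Y^n)$ are then within $o(n)$ of their values under $q^{\otimes n}$.

\section{Rate Region When the Decoder Sees All Shared Randomness}\label{sec:pos}

\begin{theorem}[Rate Region with No Encoder Shared Randomness]\label{thm:two}
Suppose $I(X_1;X_2|Z)=0$. Then $\Rno(q)$ consists of the nonnegative tuples $(R_1,R_2,R_{01},R_{02})$ such that
\begin{align*}
R_1&\ge I(U_1;X_1|Z,T),\\
R_2&\ge I(U_2;X_2|Z,T),\\
R_1+R_{01}&\ge I(U_1;X_1,Y|X_2,Z,T),\\
R_2+R_{02}&\ge I(U_2;X_2,Y|X_1,Z,T),\\
R_1+R_2+R_{01}+R_{02}&\ge I(U_1,U_2;X_1,X_2,Y|Z,T)
\end{align*}
for some p.m.f.\ $q(x_1,x_2,z)p(t)p(u_1|x_1,t)p(u_2|x_2,t)p(y|u_1,u_2,z,t)$ under which $(X_1,X_2,Z,Y)$ has law $q$ given each value of $T$. It suffices to take $|\mathcal U_1|,|\mathcal U_2|\le(d+1)(d+2)$ and $|\mathcal T|\le6$.
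\end{theorem}

Thus the inner bound of~\cite{HYAG} and~\cite[Theorem~1]{KRPP} is tight at all rates for these sources. Letting $R_{02}$ grow gives the region of~\cite[Theorem~3]{KRPP}.

We prove a more general statement. Call a p.m.f.\ \emph{admissible} if it has the form
\[
q(x,z)\,p(u_0)\prod_{j=1}^Kp(u_j|x_j,u_0)\;p(y|u_0,u_{[K]},z).
\]
For such a p.m.f., let $\mathcal P(p)$ be the set of nonnegative tuples satisfying
\begin{align}
R_j&\ge I(U_j;X_j|U_0,Z),&&j\in[K],\label{eq:a}\\
R_{00}+\sum_{j\in\cA}(R_j+R_{0j})&\ge I(U_0,U_\cA;X,Y|Z),&&\emptyset\subseteq\cA\subseteq[K].\label{eq:b}
\end{align}
Define $N_l=dN_1\cdots N_{l-1}+K+2-l$ for $l\in[K]$.

\begin{theorem}[Rate Region with Common Randomness]\label{thm:pub}
Suppose $q(x|z)=\prod_jq(x_j|z)$. Then $\Rpub(q)$ is the union of $\mathcal P(p)$ over the admissible $p$ with $p_{XZY}=q$ and
\begin{equation}\label{eq:card}
|\mathcal U_0|\le d+K+2^K,\qquad |\mathcal U_j|\le N_K\quad(j\in[K]).
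\end{equation}
The region $\Rno(q)$ is the slice $R_{00}=0$ of $\Rpub(q)$.
\end{theorem}

To deduce Theorem~\ref{thm:two}, take $R_{00}=0$. Then \eqref{eq:b} with $\cA=\emptyset$ makes $U_0$ independent of $(X,Z,Y)$, and we rename it $T$. Since $I(U_j;X_{3-j}|Z,T)=0$, the other constraints become the five displayed ones. Carath\'eodory's theorem gives $|\mathcal T|\le6$, and $N_2=d(d+3)+2=(d+1)(d+2)$.

\begin{remark}
The difficulty is that shrinking the alphabet of $U_1$ can increase $I(U_2;X,Y|Z)$, and vice versa. We do not try to preserve both quantities. We reduce the alphabets separately at each corner of the rate polyhedron, where only a nested family of constraints is tight, and then time-share. Corner points were used for cardinality bounds in source coding by Jana~\cite{Jana}.
\end{remark}

\begin{remark}
We do not rely on the approximate outer bound in~\cite[Lemma~4]{KRPP}. The auxiliaries in its proof contain $X_{1,i+1}^n$ and $X_{2,i+1}^n$, which may be dependent when the sources are only conditionally independent. The Markov chain needed there can then fail. Our converse avoids this by conditioning on the side information at all other times.
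\end{remark}

\section{Hidden Encoder Shared Randomness Rules Out a Single-Letter Characterization}\label{sec:neg}

\begin{example}\label{ex}
Fix $\theta\in(0,\frac12]$. Let $A_1,A_2\sim\mathrm{Bern}(\theta)$ and $B\sim\mathrm{Bern}(\frac12)$ be independent. Generate a bit $C$ from $(A_1,A_2)$ by
\[
q(C=1|a_1,a_2)=\begin{cases}1,&a_1=a_2=1,\\0,&a_1\ne a_2,\\ \theta/(1-\theta),&a_1=a_2=0.\end{cases}
\]
In particular, $(A_1,A_2,C)$ never contains exactly two ones. Independently, let $E$ equal $B$ or the erasure symbol $*$, each with probability $\frac12$. Let $q_\theta$ be the target with
\[
X_1=(A_1,B),\qquad X_2=A_2,\qquad Y=(C,E),
\]
and no side information. The sources are independent, and the alphabet sizes are $4$, $2$ and $6$.
\end{example}

\begin{theorem}[Integrality]\label{thm:int}
For $\theta\in(0,\frac12]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $1/\theta$ is an integer.
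\item[(ii)] $\big(\tfrac12+h(\theta),\,h(\theta),\,\log\tfrac1\theta,\,1-h(\theta),\,0\big)\in\Rhid(q_\theta)$.
\item[(iii)] $\big(\tfrac12+h(\theta),\,h(\theta),\,R_{00},\,1-h(\theta),\,R_{02}\big)\in\Rhid(q_\theta)$ for some $R_{00},R_{02}$.
\end{enumerate}
\end{theorem}

The intuition is as follows. Simulating the erasure channel at rate $\frac12$ takes one bit of shared randomness~\cite{Cuff}, and Encoder~1 is short by $h(\theta)$. Its description of $A_1$ can make up the difference, but only if that description is independent of $A_1$. The encoders must therefore encrypt with $S_0$, while still allowing the decoder to produce $C$. For $\theta=1/k$ they share a random color in $[k]$. Each reports this color if its bit is $1$ and a random other color otherwise, and the decoder tests the two reports for equality. The converse shows that every code at these rates contains such a partition into classes of probability $\theta$.

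Rigidity of related color-matching strategies, in networks without communication, was studied by Renou and Beigi~\cite{RB}. Our converse uses independent copies of the encoders, in the spirit of the inflation technique of Wolfe et al.~\cite{WSF}.

\begin{defn}\label{def:fl}
A rate region $\mathcal R(q)$ has a \emph{finite-letter characterization} on given alphabets if the set $\{(q,R):R\in\mathcal R(q)\}$ is defined by a first-order formula over the real numbers using $+$, $\times$, $<$, $\exp$ and real constants.
\end{defn}

This definition is deliberately generous. A p.m.f.\ on an alphabet of fixed size is a tuple of real variables, and its entropy is definable. So the definition covers every expression with finitely many auxiliary variables whose cardinalities are bounded in terms of the given alphabets. It allows any fixed number of letters, Markov and marginal constraints, nested unions and intersections, closures, convex hulls, and limits in a parameter such as $\epsilon\to0$. Theorems~\ref{thm:two} and~\ref{thm:pub} are expressions of this kind.

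\begin{corollary}\label{cor:no}
The region $\Rhid$ has no finite-letter characterization, even for independent sources without side information and with $(|\mathcal X_1|,|\mathcal X_2|,|\mathcal Y|)=(4,2,6)$. The same holds for the region of triples $(R_1,R_2,R_{01})$ with $R_{00}$ and $R_{02}$ unlimited.
\end{corollary}
\begin{proof}
Otherwise the set of $\theta$ satisfying (ii), respectively (iii), would be definable in the sense of Definition~\ref{def:fl}. By Wilkie's o-minimality theorem~\cite{Wilkie}, every such subset of $\mathbb R$ is a finite union of points and intervals. The set $\{\frac12,\frac13,\frac14,\dots\}$ is not.
\end{proof}

For a different use of o-minimality, concerning the analyticity of a channel capacity, see~\cite{MIMO}.

Theorem~\ref{thm:int} uses a finite rate $R_{01}$. Let $\mathcal R_{\mathrm{UL}}(q)$ be the projection of $\Rhid(q)$ onto $(R_1,R_2)$, so that all randomness is unlimited. For a p.m.f.\ $p$ of two bits $(B_1,B_2)$, let $\mathcal K(p)$ be the closed rate region for computing $B_1\oplus B_2$ from separate encodings. K\"orner and Marton~\cite{KM} found $\mathcal K(p)$ for symmetric $p$. The general case is a long-standing open problem; see~\cite{AH,TW}.

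\begin{theorem}[Unlimited Pairwise Shared Randomness]\label{thm:km}
For every $p$ of full support and every $\eta>0$, there are an integer $L$ and a target $q$ with $I(X_1;X_2|Z)=0$ such that, for all $r_1,r_2\in[0,1]$,
\[
(r_1,r_2)\in\mathcal K(p)\ \Longrightarrow\ (L+r_1,L+r_2)\in\mathcal R_{\mathrm{UL}}(q)\ \Longrightarrow\ (r_1+\eta,r_2+\eta)\in\mathcal K(p).
\]
\end{theorem}

The proof is in Appendix~\ref{app:km}. No other result depends on it.

\begin{remark}
Corollary~\ref{cor:no} does not exclude formulas whose auxiliary alphabets are unbounded, or grow as the probabilities in $q$ become small. It also does not exclude approximation algorithms. We leave open whether $\mathcal R_{\mathrm{UL}}$, or $\Rno$ for arbitrarily correlated sources, has a finite-letter characterization.
\end{remark}

\section{Proofs}\label{sec:proofs}

We first rewrite \eqref{eq:b} in terms of corner points. Let the sources be conditionally independent and let $p$ be admissible. Then $U_1,\dots,U_K$ are independent given $(U_0,Z)$, so
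\[
g(\cA):=I(U_\cA;X,Y|U_0,Z)=\sum_{j\in\cA}H(U_j|U_0,Z)-H(U_\cA|U_0,X,Z,Y)
\]
is supermodular with $g(\emptyset)=0$. For an ordering $\sigma$ of $[K]$, define the corner $b^\sigma\in\mathbb R^K$ by
\[
b^\sigma_{\sigma(l)}=g(\{\sigma(1),\dots,\sigma(l)\})-g(\{\sigma(1),\dots,\sigma(l-1)\}).
\]
We use two facts about such functions, due to Edmonds~\cite{Edmonds}. For all $\sigma$, $\cA$ and $r\in\mathbb R^K$,
\begin{equation}\label{eq:edm}
\sum_{j\in\cA}b^\sigma_j\ge g(\cA),\qquad
\min_{b\in\operatorname{conv}\{b^\sigma\}}\sum_j(b_j-r_j)^+=\max_\cA\Big(g(\cA)-\sum_{j\in\cA}r_j\Big).
\end{equation}
Hence \eqref{eq:b} holds if and only if some convex combination $b=\sum_\sigma w_\sigma b^\sigma$ satisfies
\begin{equation}\label{eq:corner}
R_{00}\ge I(U_0;X,Y|Z)+\sum_j(b_j-R_j-R_{0j})^+ .
\end{equation}

\subsection{Achievability Proofs}

Both proofs use the following variant of the random binning scheme of~\cite{HYAG,KRPP}. It requires only a chosen part $D$ of the variables to have the correct law. The proof is in Appendix~\ref{app:osrb}.

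\begin{lemma}\label{lem:ach}
Fix a p.m.f.\ $p(\tilde x,\tilde z)\prod_jp(u_j|\tilde x_j)\,p(y|u_{[K]},\tilde z)$, and let $D$ be a function of $(\tilde X,\tilde Z,Y)$. Suppose that, for all $j$ and all nonempty $\cA$,
\[
R_j>I(U_j;\tilde X_j|\tilde Z),\qquad
\sum_{j\in\cA}(R_j+R_{0j})>\sum_{j\in\cA}H(U_j|\tilde Z)-H(U_\cA|D).
\]
Then there are codes without $S_0$, for sources $\tilde X_j$ and side information $\tilde Z$, such that the law of $D^n$ is within $o(1)$ of $p_D^{\otimes n}$.
\end{lemma}

Since the regions are closed, we may add an arbitrarily small amount to each rate to make inequalities strict.

\subsubsection{Achievability Proof of Theorem~\ref{thm:pub}}
\begin{proof}
Take a tuple in $\mathcal P(p)$ and a vector $b$ as in \eqref{eq:corner}. For each $j$, split off an independent part of $S_0$ of rate $(b_j-R_j-R_{0j})^+$ and append it to $S_j$. The new rates satisfy $R_j+R_{0j}\ge b_j$, so their sum over $\cA$ is at least $g(\cA)$. The rest of $S_0$ has rate at least $I(U_0;X,Y|Z)=I(U_0;X,Z,Y)$.

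Apply Lemma~\ref{lem:ach} with $\tilde X_j=(X_j,U_0)$, $\tilde Z=(Z,U_0)$ and $D=(U_0,X,Z,Y)$. Let $P_u$ be the law of $(X^n,Z^n,Y^n)$ when the resulting code is run with $U_0^n$ fixed to $u$. For i.i.d.\ $U_0^n$ we have
\begin{equation}\label{eq:cond}
\eE\big\|P_{U_0^n}-p_{XZY|U_0}^{\otimes n}(\cdot|U_0^n)\big\|\to0 .
\end{equation}
Draw a codebook of i.i.d.\ sequences $U_0^n$, and let all nodes select a codeword using the rest of $S_0$. The soft covering lemma~\cite{Cuff} states that, at any rate above $I(U_0;X,Z,Y)$, the average of $p_{XZY|U_0}^{\otimes n}(\cdot|u)$ over the codewords has expected distance $o(1)$ from $q^{\otimes n}$. Together with \eqref{eq:cond}, this gives codebooks with $\epsilon_n\to0$.

If $R_{00}=0$, nothing is split off, and $U_0$ is independent of $(X,Z,Y)$. Then \eqref{eq:cond} gives a single sequence $u$ that works, and $S_0$ is not used. So this slice lies in $\Rno(q)$. Conversely, a code without $S_0$ is a code with $R_{00}=0$.
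\end{proof}

\subsubsection{Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:int}}
\begin{proof}
Let $\theta=1/k$, and let $V,V_1,V_2$ be uniform on $[k]$, independent of each other and of $(B,E)$. Put $A_j=\mathbf 1\{V_j=V\}$ and $C=\mathbf 1\{V_1=V_2\}$. These variables have the law in Example~\ref{ex}, and $V$ is independent of $(X_1,X_2)$. So the encoders can take $S_0=V^n$, of rate $\log k$.

Apply Lemma~\ref{lem:ach} with $\tilde X_j=(X_j,V)$, $U_1=(V_1,E)$, $U_2=V_2$ and $D=(X_1,X_2,Y)$. We have
\[
I(U_1;\tilde X_1)=h(\theta)+\tfrac12,\qquad I(U_2;\tilde X_2)=h(\theta).
\]
As $U_1$ and $U_2$ are independent, the remaining thresholds in the lemma are $I(U_\cA;D)$. Permuting the $k$ colors leaves $D$ unchanged. Hence each $V_j$ is independent of $D$, and the law of $(V_1,V_2)$ given $D$ depends only on $C$. Therefore
\[
I(U_1;D)=H(E)=\tfrac32,\qquad I(U_2;D)=0,\qquad I(U_1,U_2;D)=H(E)+H(C)=\tfrac32+h(\theta).
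\]
The tuple in (ii) meets all these thresholds.
\end{proof}

\subsection{Converse Proofs}

\subsubsection{Converse Proof of Theorem~\ref{thm:pub}}
The following lemma is proved in Appendix~\ref{app:card}.

\begin{lemma}\label{lem:card}
Let the sources be conditionally independent given $Z$, let $p$ be admissible, and let $R\in\mathcal P(p)$. Then $R\in\mathcal P(p')$ for some admissible $p'$ that satisfies \eqref{eq:card} and $p'_{XZY}=p_{XZY}$.
\end{lemma}

\begin{proof}[Proof of the converse]
Take codes for a tuple $R\in\Rpub(q)$. Let $Q$ be uniform on $[n]$ and independent of everything else. Let $(X,Z,Y)$ be the symbols at time $Q$, and set
\[
U_0=\big(Q,S_0,(Z_i)_{i\ne Q}\big),\qquad U_j=W_j .
\]
Call the resulting p.m.f.\ $p_n$. Its $(X,Z,Y)$-marginal is within $\epsilon_n$ of $q$.

We check that $p_n$ is admissible. The variable $U_0$ is independent of $(X,Z)$. Given $(U_0,X,Z)$, the source symbols at the other times are independent across encoders, with laws determined by $U_0$. So the $W_j$ are conditionally independent, and the law of $W_j$ depends only on $(U_0,X_j)$. Finally, $(U_0,U_{[K]},Z)$ contains every input of the decoder.

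Given $(S_0,Z^n)$, the variables $S_j,X_{j1},\dots,X_{jn}$ are independent. Thus
\[
nR_j+o(n)\ge I(W_j;X_j^n|S_0,Z^n)\ge\sum_iI(W_j;X_{ji}|S_0,Z^n)=nI(U_j;X_j|U_0,Z).
\]
For every $\cA$, subadditivity of entropy gives
\begin{align*}
n\Big(R_{00}+\sum_{j\in\cA}(R_j+R_{0j})\Big)+o(n)
&\ge I(S_0,W_\cA;X^n,Y^n|Z^n)\\
&\ge H(X^n,Y^n|Z^n)-nH(X,Y|U_0,U_\cA,Z)\\
&=nI(U_0,U_\cA;X,Y|Z)-o(n).
\end{align*}
Hence $R+o(1)\in\mathcal P(p_n)$. By Lemma~\ref{lem:card} we may assume that every $p_n$ satisfies \eqref{eq:card}. The admissible p.m.f.'s on these alphabets form a compact set on which mutual information is continuous. Any limit point $p$ has $p_{XZY}=q$ and $R\in\mathcal P(p)$.
\end{proof}

\subsubsection{Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:int}}
Since (ii)$\Rightarrow$(iii) is trivial, this will complete the proof of the theorem.
\begin{proof}
Take codes for the tuple in (iii). Given $S_0$, the pairs $(X_1^n,W_1)$ and $(X_2^n,W_2)$ are independent, and $Y^n$ is generated from $(W_1,W_2)$ alone. Consequently $X_1^n,X_2^n,Y^n$ are independent given $(S_0,W_1,W_2)$, and
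\begin{equation}\label{eq:markov}
X_j^n\to(S_0,W_j)\to(W_{3-j},Y^n),\qquad j=1,2.
\end{equation}

\emph{Step 1: $(S_0,W_j)$ nearly determines $A_j^n$.}
Fix $i$. Let $a_j=P(A_{ji}=1|S_0,W_j)$ and $c=P(C_i=1|W_1,W_2)$. The event $\{A_{2i}=1,\ A_{1i}\ne C_i\}$ is impossible under the target. Hence
\[
\epsilon_n\ge\eE\big[a_2\big(a_1(1-c)+(1-a_1)c\big)\big]\ge\eE\big[a_2\min(a_1,1-a_1)\big]=\theta\,\eE\min(a_1,1-a_1),
\]
where the equality uses $\eE[a_2|S_0,W_1]=P(A_{2i}=1|S_0)=\theta$. The same argument applies with the encoders exchanged. Fano's inequality gives
\begin{equation}\label{eq:det}
H(A_j^n|S_0,W_j)=o(n),\qquad j=1,2.
\end{equation}

\emph{Step 2: The messages reveal little about $S_0$.}
Since $S_j$ is independent of $(S_0,X_j^n)$, we have $I(W_j;S_0,X_j^n)\le H(M_j)\le nR_j+o(n)$. The chain rule and \eqref{eq:det} give
\begin{align*}
I(W_2;S_0,X_2^n)&=I(W_2;S_0)+nh(\theta)-o(n),\\
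I(W_1;S_0,X_1^n)&=I(W_1;S_0)+I(B^n;S_0,W_1)+nh(\theta)-o(n).
\end{align*}
By \eqref{eq:markov}, $I(B^n;S_0,W_1)\ge I(B^n;E^n)=n/2-o(n)$. Comparing with $R_1$ and $R_2$, we obtain
\begin{equation}\label{eq:leak}
I(W_1;S_0)+I(W_2;S_0)=o(n),\qquad H(B^n|S_0,W_1)=n/2+o(n).
\end{equation}

\emph{Step 3: $W_1$ alone reveals little about $A_1^n$.}
We first show that $G=(S_0,W_1)$ nearly determines $E^n$. In this step, expectations and probabilities are also averaged over $i\in[n]$. Put
\[
\pi=P(E_i=*\,|G),\qquad e=\min_bP(B_i=b|G).
\]
Then $\eE\pi=\frac12+o(1)$, and $\eE h(e)\ge\frac12-o(1)$ by \eqref{eq:leak}. By \eqref{eq:markov}, $B_i$ and $E_i$ are independent given $G$, so
\begin{equation}\label{eq:era}
\eE[(1-\pi)e]\le P(E_i\notin\{*,B_i\})\le\epsilon_n .
\end{equation}
Since $h(e)\le2\sqrt e$, it follows that $\eE[(1-\pi)h(e)]\le2\sqrt{\epsilon_n}$. Therefore
\[
\eE\min(\pi,1-\pi)\le\eE\big[\pi(1-h(e))+(1-\pi)h(e)\big]=\eE\pi-\eE h(e)+2\,\eE[(1-\pi)h(e)]\le o(1).
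\]
Estimate $E_i$ by $*$ if $\pi\ge\frac12$, and otherwise by the likeliest value of $B_i$ given $G$. By \eqref{eq:era}, the error probability is at most $\eE\min(\pi,1-\pi)+2\epsilon_n$. Fano's inequality gives $H(E^n|S_0,W_1)=o(n)$.

Next, the decoder does not see $S_0$, and $W_1\to S_0\to W_2$. Hence
\[
I(E^n;S_0|W_1)\le I(W_2;S_0|W_1)\le I(W_2;S_0)=o(n),
\]
and so $H(E^n|W_1)=o(n)$. But $H(E^n)=3n/2+o(n)$, while $H(W_1)\le n(R_1+R_{01})+o(n)=3n/2+o(n)$. Thus $H(W_1|E^n)=o(n)$, and
\begin{equation}\label{eq:secret}
I(A_1^n;W_1)\le I(A_1^n;E^n)+H(W_1|E^n)=o(n).
\end{equation}

\emph{Step 4: Independent copies of the encoders.}
Fix an integer $N$. Draw $S_0$ once, and run each encoder $N$ times with this $S_0$, using a fresh source, a fresh $S_j$ and fresh private randomness each time. Denote the results by $(A_1^n[s],W_1[s])$ and $(A_2^n[t],W_2[t])$ for $s,t\in[N]$. Run the decoder independently on each pair $(W_1[s],W_2[t])$ to obtain $C^n[s,t]$. For each $(s,t)$, these variables have the same joint law as in the original code.

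Let $\mathbf W$ list all $2N$ copies of $W_1$ and $W_2$, and let $\mathbf W'$ omit $W_1[s]$. The copies are independent given $S_0$. So \eqref{eq:leak} and \eqref{eq:secret} imply
\begin{align*}
\sum_iI(A_{1i}[s];\mathbf W)\le I(A_1^n[s];\mathbf W)
&\le I(A_1^n;W_1)+I(S_0;\mathbf W')\\
&\le I(A_1^n;W_1)+N\big(I(S_0;W_1)+I(S_0;W_2)\big)=o(n).
\end{align*}
Choose $i=i(n)$ with $I(A_{1i}[s];\mathbf W)\to0$. By symmetry the same $i$ works for every $s$. By data processing, the information between $A_{1i}[s]$ and the whole matrix $C_i[\cdot,\cdot]$ also tends to zero.

The array $(A_{1i}[s],A_{2i}[t],C_i[s,t])_{s,t}$ takes values in a finite set that does not depend on $n$. Along a subsequence it converges in law to an array $(\alpha_s,\beta_t,c_{st})_{s,t}$ with three properties:
\begin{enumerate}
\item[(a)] The $2N$ bits $\alpha_s,\beta_t$ are i.i.d.\ $\mathrm{Bern}(\theta)$.
\item[(b)] Almost surely, no triple $(\alpha_s,\beta_t,c_{st})$ contains exactly two ones.
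\item[(c)] Each single $\alpha_s$ is independent of the matrix $\mathbf c=(c_{st})$.
\end{enumerate}

\emph{Step 5: Counting rows.}
Condition on $\mathbf c$, and let $s_1,\dots,s_r$ index one copy of each of its distinct rows. By (b), $\alpha_s=1$ forces row $s$ to equal $\beta$. So the events $\{\alpha_{s_l}=1\}$ are disjoint. By (c), each has conditional probability $\theta$. Hence $r\le\lfloor1/\theta\rfloor$, and their union has conditional probability at most $\theta\lfloor1/\theta\rfloor$.

This union occurs whenever both $\alpha$ and $\beta$ are nonzero. Indeed, if $\alpha_s=\beta_t=1$, then $c_{st}=1$ by (b). The representative $s_l$ of row $s$ then has $c_{s_lt}=1$, so $\alpha_{s_l}=1$, again by (b). Averaging over $\mathbf c$ and using (a), we get
\[
\big(1-(1-\theta)^N\big)^2\le\theta\lfloor1/\theta\rfloor .
\]
Letting $N\to\infty$ gives $\lfloor1/\theta\rfloor\ge1/\theta$. So $1/\theta$ is an integer.
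\end{proof}

\appendices

\section{Proof of Lemma~\ref{lem:ach}}\label{app:osrb}

We use the following theorem of Yassaee et al.~\cite[Theorem~1]{OSRB}. Let $(O^n,U_1^n,\dots,U_K^n)$ be i.i.d., and bin each $U_j^n$ independently and uniformly at rate $r_j$. Suppose $\sum_{j\in\cA}r_j<H(U_\cA|O)$ for every nonempty $\cA$. Then the bin indices are jointly uniform and independent of $O^n$, up to expected total variation $o(1)$.

Appending independent noise to $U_j$ does not change the hypotheses of the lemma, so assume $H(U_j|\tilde Z)>R_j+R_{0j}$. Draw all variables i.i.d. Assign to $U_j^n$ three independent bin indices $M_j,S_j,F_j$, of rates $R_j$, $R_{0j}$ and $H(U_j|\tilde Z)-R_j-R_{0j}+\delta$. For small $\delta>0$, the following hold up to expected error $o(1)$.
\begin{enumerate}
\item $(S_{[K]},F_{[K]})$ is uniform and independent of $(\tilde X^n,\tilde Z^n)$. Indeed, $(S_j,F_j)$ has rate $H(U_j|\tilde Z)-R_j+\delta<H(U_j|\tilde X_j)$, and $H(U_\cA|\tilde X,\tilde Z)=\sum_{j\in\cA}H(U_j|\tilde X_j)$.
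\item $U_j^n$ can be decoded from $(M_j,S_j,F_j,\tilde Z^n)$, by the Slepian--Wolf theorem.
\item $F_{[K]}$ is uniform and independent of $D^n$, by the second hypothesis.
\end{enumerate}
Fix binnings with all three properties.

Now let $(S_j,F_j)$ be exactly uniform shared randomness. Encoder $j$ draws $U_j^n$ from its conditional law given $(\tilde X_j^n,S_j,F_j)$ in the binning experiment, and sends $M_j$. The decoder estimates the $U_j^n$ and applies $p(y|u_{[K]},\tilde z)$ to each letter.

In the binning experiment, the law of $U_{[K]}^n$ given $(\tilde X^n,\tilde Z^n,S_{[K]},F_{[K]})$ is the product of the laws that the encoders use. So by the first two properties, the protocol and the experiment are within $o(1)$ in total variation. By the third, some fixed value of $F_{[K]}$ gives $D^n$ the required law. Fixing this value yields the code.\qed

\section{Proof of Lemma~\ref{lem:card}}\label{app:card}

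We use the fact that a system of $m$ linear equations with a nonnegative solution has one with at most $m$ nonzero entries.

\emph{Step 1: One corner.}
Condition on a value $u_0$ and suppress it from the notation. Fix an ordering $\sigma$, and relabel the encoders so that it is the identity. We reduce $U_1,\dots,U_K$ in turn to at most $N_1,\dots,N_K$ values.

At stage $l$, replace $p(u_l|x_l)$ by $\lambda(u_l)p(u_l|x_l)$ with $\lambda\ge0$, and keep the other factors. Impose two requirements.
\begin{enumerate}
\item The law of $(X,Z,Y,U_1,\dots,U_{l-1})$ is unchanged. This gives at most $dN_1\cdots N_{l-1}$ linear equations in $\lambda$. They imply that the new factor sums to one for every $x_l$ of positive probability.
\item The quantities $H(X_l|U_l,Z)$ and $H(X,Y|U_1,\dots,U_r,Z)$, $l\le r\le K$, are unchanged. Conditional laws given $U_l$ do not depend on $\lambda$, so these are $K+2-l$ further linear equations.
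\end{enumerate}
Since $\lambda\equiv1$ is a solution, there is one supported on at most $N_l$ values. The laws of $(U_j,X_j,Z)$ for $j\ne l$ are unaffected. So each stage preserves the law of $(X,Z,Y)$, every $I(U_j;X_j|Z)$, and every $I(U_1,\dots,U_r;X,Y|Z)$, $r\in[K]$. In particular it preserves the corner $b^\sigma$, computed conditionally on $u_0$.

\emph{Step 2: Mixing the corners.}
Take $b=\sum_\sigma w_\sigma b^\sigma$ as in \eqref{eq:corner}. Draw $\sigma$ with law $w$, independently of $U_0$, and let $(U_0,\sigma)$ be the new $U_0$. Given $(u_0,\sigma)$, use the p.m.f.\ from Step~1. All the $U_j$ can be placed on alphabets of size $N_K$.

This leaves $p_{XZY}$, $I(U_0;X,Y|Z)$ and the right sides of \eqref{eq:a} unchanged. Apply the first part of \eqref{eq:edm} to each reduced p.m.f.\ and average. The new function $g'$ satisfies $g'(\cA)\le\sum_{j\in\cA}b_j$ for every $\cA$. With \eqref{eq:corner}, this gives \eqref{eq:b}.

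Finally, reweight the new $U_0$ while preserving $p_{XZY}$, the $K$ quantities $I(U_j;X_j|U_0,Z)$, and the $2^K$ quantities $H(X,Y|U_0,U_\cA,Z)$. These are $d+K+2^K$ linear equations in $p(u_0)$, which gives \eqref{eq:card}.\qed

\section{Proof of Theorem~\ref{thm:km}}\label{app:km}

\emph{The target.}
Since $p$ has full support, for small $\tau>0$ there is a p.m.f.\ $\pi$ of full support on $\{0,1\}^2$ that becomes $p$ when each bit is flipped independently with probability $\tau$. Take $m$ independent copies $(Z[t],B_1[t],B_2[t])$ of this input and its two output bits. The output bits are independent given the input, and $p(z|b)\ge\kappa\pi(z)$ with $\kappa=\tau^2$.

Independently, let the $G_j[t]$ be independent uniform $L$-bit strings and let $J$ be uniform on $[m]$. Define $q$ by
\[
X_j=(B_j[t],G_j[t])_{t\in[m]},\qquad Z=(Z[t])_{t\in[m]},\qquad Y=\big(G_1[J],\,G_2[J],\,B_1[J]\oplus B_2[J]\big).
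\]
Then $I(X_1;X_2|Z)=0$. For the first implication, take $S_0=J^n$. Each encoder sends its selected strings and applies a code for $\mathcal K(p)$ to its selected bits.

For the second implication, take codes with rates $L+r_j+o(1)$. Adjoin $J^n$ by sampling from $q(j|x,z,y)$ at each time. Bold letters denote arrays indexed by the cells $a=(i,t)\in[n]\times[m]$, with $\bB=(\bB_1,\bB_2)$. Probabilities involving $i$ are averaged over $i\in[n]$.

We write $c$ for constants depending only on $p$. We write $\gamma$ for quantities that, for large $n$, are bounded by a function of $(p,m,L)$ tending to zero as $L\to\infty$. We will choose $m$ large and then $L$ large.

\emph{Step 1: $S_0$ nearly determines $J^n$.}
Put $\Gamma_j=(S_0,W_j,\bB_j)$. Given $\Gamma_j$, the array $\bG_j$ is independent of $Y^n$. Also
\begin{equation}\label{eq:kmrate}
I(W_j;S_0,\bB_j)+I(\bG_j;\Gamma_j)=I(W_j;S_0,X_j^n)\le n(L+r_j)+o(n).
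\end{equation}
Let $\mathcal L_{ji}$ be the set of $t$ for which the realized value of $G_{ji}[t]$ has probability at least $1/L$ given $\Gamma_j$. At most $L$ strings are this likely, so
\[
I(G_{ji}[t];\Gamma_j)\ge(L-\log L)P(t\in\mathcal L_{ji})-1
\]
for each cell. Summing and using \eqref{eq:kmrate} gives $\eE|\mathcal L_{ji}|\le1+\gamma$.

For each $t$, the probability that $t\notin\mathcal L_{ji}$ and yet the decoder outputs $G_{ji}[t]$ is at most $1/L$. Hence $P(J_i\notin\mathcal L_{ji})\le m/L+o(1)$. It follows that $\mathcal L_{1i}=\mathcal L_{2i}=\{J_i\}$ with probability at least $1-\gamma$.

By Witsenhausen's theorem~\cite{Wits}, there is $\rho=\rho(p)<1$ such that independently randomized functions of $\bB_1$ and $\bB_2$ have correlation at most $\rho$. Apply this, given $S_0$, to $\phi_j=\mathbf 1\{\mathcal L_{ji}=\{t\}\}$. With $\nu_t=\eE[\phi_1|S_0]$ we get
\[
(1-\rho)\nu_t(1-\nu_t)\le\eE[(\phi_1-\phi_2)^2|S_0].
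\]
Summing over $t$ gives $\eE\max_t\nu_t\ge\eE\sum_t\nu_t^2\ge1-\gamma$. So there are functions $\hat J_i$ of $S_0$ with $P(\hat J_i\ne J_i)\le\gamma$. By Fano's inequality, $H(J^n|\hat J^n)\le\gamma n$ and $H(\hat J^n)\ge n(\log m-\gamma)$.

Now $I(\bG_j;\Gamma_j)\ge I(\bG_j;Y^n,J^n)-H(J^n|S_0)\ge n(L-\gamma)$. Put $W=(W_1,W_2)$, $\hat B_{ji}=B_{ji}[\hat J_i]$ and $F_i=\hat B_{1i}\oplus\hat B_{2i}$. The decoder outputs $F_i$ with probability at least $1-\gamma$. Using \eqref{eq:kmrate} and Fano's inequality,
\begin{equation}\label{eq:km1}
I(W_j;S_0,\bB_j)\le n(r_j+\gamma),\qquad H(F^n|W,\bZ)\le\gamma n .
\end{equation}

\emph{Step 2: The side information in the selected cells can be discarded.}
Obtain $\bZ^{(i)}$ from $\bZ^{(i-1)}$ by replacing cell $(i,\hat J_i)$ with a fresh sample from $\pi$, starting from $\bZ^{(0)}=\bZ$. Let $V$ be either $W$ or $(W,F^n)$. By \eqref{eq:km1} and the independence of $W_1,W_2$ given $(S_0,\bB)$, we have $I(V;S_0,\bB)\le4n$. We claim that
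\begin{equation}\label{eq:claim}
|H(\bZ^{(n)}|V)-H(\bZ|V)|\le cn/\log m .
\end{equation}

We may generate $\bZ$ from $\bB$ by opening each cell independently with probability $1-\kappa$. An open cell is drawn from $(p(z|B_a)-\kappa\pi(z))/(1-\kappa)$, and a closed cell from $\pi$. Let $O_a$ list the open cells other than $a$, together with their values in $\bB$. Put $\iota_a=I(V;B_a|O_a,S_0)$.

For a general opening probability $s$, let $\psi(s)=I(V;\bB_{\mathcal O}|\mathcal O,S_0)$, where $\mathcal O$ is the open set. Differentiating gives $\psi'(s)=\sum_a\iota_a(s)$. Each term is nondecreasing in $s$, because the cells of $\bB$ are independent given $S_0$. So at $s=1-\kappa$,
\[
\sum_a\iota_a\le\psi(1)/\kappa\le4n/\kappa .
\]

Let $(\bZ',\bZ'')$ be $(\bZ^{(i-1)},\bZ^{(i)})$ in either order, using the same order for all $i$. Let $\pi_a$ be the conditional law of $Z'_a$ given $V$ and the other cells of $\bZ'$. Then $\pi_a\ge\kappa\pi$. Those other cells are generated from $(O_a,S_0)$, and $Z'_a$ is independent of $(O_a,S_0)$. Data processing therefore gives $\eE D(\pi_a\|\pi)\le\iota_a$.

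The two arrays differ only in the cell $\hat a=(i,\hat J_i)$, where both entries have law $\pi$. Bounding entropy by cross-entropy, we obtain for each $i$
\begin{equation}\label{eq:hybrid}
H(\bZ''|V)-H(\bZ'|V)\le\eE\log\frac{\pi_{\hat a}(Z'_{\hat a})}{\pi_{\hat a}(Z''_{\hat a})}\le c\,\eE\|\pi_{\hat a}-\pi\| .
\end{equation}

Call a cell bad if $\|\pi_a-\pi\|>m^{-1/4}$. This is determined by $(V,\bZ')$. If $\hat J_i$ were replaced by an independent uniform index, Pinsker's and Markov's inequalities would bound the probability that $\hat a$ is bad by $4/(\kappa\sqrt m)$. The divergence of the true law of $(i,\hat J_i,V,\bZ')$ from this modified law is the average of $\log m-H(\hat J_i|V,\bZ')$.

Resampling one cell changes the conditional law of the array given $(\bB,\hat J^i)$ by a divergence of at most $\log(1/\kappa)$. Hence
\[
H(\hat J_i|V,\bZ')\ge H(\hat J_i|V,\bB,\hat J^{i-1})-\log(1/\kappa).
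\]
The entropies on the right sum to $H(\hat J^n|V,\bB)\ge n(\log m-5)$. So the divergence is at most $c$. For any event $\mathcal E$ we have $P(\mathcal E)\log(1/P'(\mathcal E))\le D(P\|P')+1$. It follows that $\hat a$ is bad with probability at most $c/\log m$. Summing \eqref{eq:hybrid} over $i$, in both orders, proves \eqref{eq:claim}.

\emph{Step 3: A code for the modulo-two sum.}
We have $H(F^n|W,\bZ)=H(F^n|W)+H(\bZ|W,F^n)-H(\bZ|W)$, and likewise for $\bZ^{(n)}$. So \eqref{eq:km1} and \eqref{eq:claim} give $H(F^n|W,\bZ^{(n)})\le n(\gamma+c/\log m)$.

Let $T$ consist of $S_0$, $\bZ^{(n)}$ and the unselected cells of $\bB$. Then $(\hat B_1^n,\hat B_2^n)$ has law $p^{\otimes n}$ and is independent of $T$. Given $T$, we have the Markov chain $W_1\to\hat B_1^n\to\hat B_2^n\to W_2$. Moreover $I(W_j;\hat B_j^n|T)\le I(W_j;S_0,\bB_j)$.

Apply the scheme of Ahlswede and Han~\cite{AH} to blocks of $n$ letters, with time-sharing variable $T$. Each encoder describes $W_j$ and sends the same linear hash of its bits. This achieves the rates
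\[
\tfrac1n\big[I(W_j;\hat B_j^n|T)+H(F^n|W_1,W_2,T)\big]\le r_j+\gamma+c/\log m,\qquad j=1,2.
\]
Choose $m$ with $c/\log m\le\eta/2$, and then $L$ with $\gamma\le\eta/2$.\qed

\end{document}
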